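\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\peak}{peak}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Split Preimages and 3-Stack-Sortable Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Defant's recurrence for counting
$3$-stack-sortable permutations according to length, number of descents, and
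number of peaks. The earlier proofs rest on a decomposition lemma for the
preimages of a permutation $\pi$ under West's stack-sorting map $s$. We count
instead the tuples of permutations whose images under $s$ concatenate to $\pi$.
Because every output of $s$ ends in its largest entry, the generating polynomial
of these tuples factors at the largest entry of $\pi$. This observation takes the
place of the decomposition lemma. It also leads directly to the functional
equation of Defant, Elvey Price, and Guttmann, refined by descents and peaks.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\subsection{The Stack-Sorting Map}
A \emph{permutation} is a word, possibly empty, whose entries are distinct
positive integers, and $S_n$ is the set of permutations with entries
$1,\ldots,n$. The \emph{normalization} of a permutation of length $n$ is the
element of $S_n$ with the same relative order. A permutation \emph{avoids $231$}
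if none of its subsequences has normalization $231$. For
$\pi=\pi_1\cdots\pi_n$, we write $\des(\pi)$ for the number of \emph{descents}
(indices $i$ with $\pi_i>\pi_{i+1}$) and $\peak(\pi)$ for the number of
\emph{peaks} (indices $i$ with $1<i<n$ and $\pi_{i-1}<\pi_i>\pi_{i+1}$).

West's \emph{stack-sorting map} $s$ \cite{West} records the outcome of one greedy
pass through a stack. We work with its standard recursive definition
\cite[Chapter 8]{Bona}: $s$ fixes the empty permutation, and
\begin{equation}\label{Eq:s}
s(\lambda\,m\,\rho)=s(\lambda)\,s(\rho)\,m
\end{equation}
when $m$ is the largest entry of $\lambda m\rho$. In particular, $s$ commutes
with normalization, and the image of a nonempty permutation ends in its largest
entry.

\begin{definition}
A permutation is \emph{$t$-stack-sortable} if $t$ applications of $s$ make it
increasing. We write $\mathcal W_t(n)$ for the set of such permutations in $S_n$
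and $W_t(n)$ for their number.
\end{definition}

For $t=1$ and $t=2$, there are closed formulas.

\begin{theorem}[\cite{Knuth}]
The $1$-stack-sortable permutations are those that avoid $231$, and $W_1(n)$ is
the Catalan number $C_n=\frac{1}{n+1}\binom{2n}{n}$.
\end{theorem}

\begin{theorem}[\cite{Zeilberger}]
For $n\geq 1$, the number $W_2(n)$ equals $\frac{2}{(n+1)(2n+1)}\binom{3n}{n}$.
\end{theorem}

In 2019, Defant \cite[Theorems 5.2 and 5.3]{Defant} found a recurrence that
computes $W_3(n)$ in polynomial time, together with a refinement by descents and
peaks. His plan is to sum $|s^{-1}(\pi)|$ over $\pi\in\mathcal W_2(n)$. The main
tool is the refined decomposition lemma, which cuts the preimages of $\pi$ apart
along ``hooks'' attached to a ``tail-bound descent.'' The proof also calls on
West's description of $\mathcal W_2(n)$ by forbidden patterns \cite{West} and,
for the refined initial conditions, on a case of a formula from the theory of
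valid hook configurations.

Defant later reproved the decomposition lemma by surgery on binary plane trees
and extended the recurrence to families of trees called troupes
\cite{Troupes}. Defant, Elvey Price, and Guttmann \cite{DEG} used the
decomposition lemma and West's description to obtain a functional equation, which
they shortened through a sequence of transformations and used to compute $W_3(n)$
for $n\leq 1000$.

\subsection{Summary of Main Results}
We prove both of Defant's recurrences, in their original form, from
\eqref{Eq:s} alone. We keep his plan of summing over $\mathcal W_2(n)$, but we
change the objects being counted so that no preimage has to be cut apart.

In Section~\ref{Sec:Split}, we attach to $\pi$ a polynomial $P_\pi$ that counts
the ways to write $\pi=s(\sigma^{(1)})\cdots s(\sigma^{(c)})$. The largest entry
of $\pi$ has to end one of the factors, so $P_\pi$ is a product. This is the new
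step, and it replaces the decomposition lemma. In Section~\ref{Sec:Legal}, we
describe how a $2$-stack-sortable permutation breaks at its largest entry. That
description is due to Fang \cite{Fang}, who used a different but equivalent
statistic; we include a short proof. In Section~\ref{Sec:3-Stack}, we combine
the two and read off the recurrences. These three sections contain the whole
proof. Section~\ref{Sec:Equation} shows that the same two lemmas give the short
functional equation of \cite{DEG} directly, and Section~\ref{Sec:Open} states an
open problem.

We have not met the polynomials $P_\pi$ in the literature, but they have
relatives. Our tuples can be viewed as ordered forests of decreasing binary plane
trees with postorder $\pi$. Counting forests by their number of trees is a
familiar device, used for instance in the Tamari polynomials of Ch\^atel and Pons
\cite{ChatelPons}. Nguyen and Sack \cite{NguyenSack} use the forest that hangs
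below the largest entries of a tree in a bijection for certain stack-sorting
preimages. Finally, the case $x=y=1$ of our substitution \eqref{Eq:z} appears in
\cite{DEG} as an algebraic simplification.

\section{The Splitting Lemma}\label{Sec:Split}

For nonempty permutations $\sigma$ and $\pi$, let
\[
\wt(\sigma)=x^{\des(\sigma)+1}y^{\peak(\sigma)+1}
\quad\text{and}\quad
f(\pi)=\sum_{\sigma\in s^{-1}(\pi)}\wt(\sigma).
\]
Let $\pi^+$ be the result of appending a new largest entry to $\pi$, and let
$\pi^{+\ell}$ be the result of doing so $\ell$ times. Thus, $(213)^{+2}=21345$.

\begin{definition}
A \emph{split preimage} of $\pi$ is a tuple $(\sigma^{(1)},\ldots,\sigma^{(c)})$
of nonempty permutations, called its \emph{parts}, such that
$s(\sigma^{(1)})\cdots s(\sigma^{(c)})=\pi$. Its \emph{weight} is
$q^c\wt(\sigma^{(1)})\cdots\wt(\sigma^{(c)})$. Let $P_\pi\in\mathbb Z[x,y,q]$ be
the total weight of the split preimages of $\pi$.
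\end{definition}

For example, $P_1=xyq$. The split preimages of $12$ are $(12)$, $(21)$, and
$(1,2)$, so $P_{12}=xy(1+x)q+x^2y^2q^2$. The empty permutation has only the empty
tuple, of weight $1$. Both $P_\pi$ and $f(\pi)$ depend only on the normalization
of $\pi$, and the coefficient of $q$ in $P_\pi$ is $f(\pi)$.

\begin{lemma}[Splitting Lemma]\label{Lem:Split}
If $m$ is the largest entry of $\alpha m\beta$, then
\begin{equation}\label{Eq:Product}
P_{\alpha m\beta}=P_{\alpha^+}P_\beta.
\end{equation}
If $\alpha$ is nonempty, then
\begin{equation}\label{Eq:Append}
P_{\alpha^+}=(xyq+1+x+q^{-1})P_\alpha-f(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Each word $s(\sigma^{(i)})$ ends in its largest entry, so the one containing $m$
ends in $m$. A split preimage of $\alpha m\beta$ is therefore just a split
preimage of $\alpha m$ followed by one of $\beta$. This proves
\eqref{Eq:Product}.

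The last part of a split preimage of $\alpha m$ has the form $\lambda m\rho$. By
\eqref{Eq:s}, replacing it with the nonempty members of the list $\lambda,\rho$
gives a split preimage $(\sigma^{(1)},\ldots,\sigma^{(c)})$ of $\alpha$. There
are four ways to undo this, according to which of $\lambda$ and $\rho$ are
empty:
\[
\begin{array}{c|c|c}
\text{parts removed}&\text{new last part}&\text{weight is multiplied by}\\ \hline
\text{none}&m&xyq\\
\sigma^{(c)}&\sigma^{(c)}m&1\\
\sigma^{(c)}&m\sigma^{(c)}&x\\
\sigma^{(c-1)},\sigma^{(c)}&\sigma^{(c-1)}m\sigma^{(c)}&q^{-1}
\end{array}
\]
To check the last column, note that $m$ adds a descent exactly when $\rho$ is
nonempty, adds a peak exactly when $\lambda$ and $\rho$ are both nonempty, and
does not affect the other descents and peaks. All four options are available
unless $c=1$, in which case only the last is missing. The split preimages with
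$c=1$ have total weight $qf(\alpha)$, so \eqref{Eq:Append} follows.
\end{proof}

Let us give a name to the reciprocal of the factor in \eqref{Eq:Append}:
\begin{equation}\label{Eq:z}
z=\frac{q}{1+(1+x)q+xyq^2}.
\end{equation}
Since $z=q+O(q^2)$, every power series in $q$ over $\mathbb Z[x,y]$ has a unique
expansion in powers of $z$. As in \cite{Defant}, let $L_r=L_r(x,y)$ be the sum of
$x^{e+1}y^{j}$ over all binary plane trees with $r$ vertices, where $e$ is the
number of right edges and $j$ is the number of leaves. Note that
$L_r(1,1)=C_r$.

\begin{corollary}\label{Cor:Tail}
For every nonempty permutation $\pi$, we have
\[
P_\pi=\sum_{\ell\geq 0}f(\pi^{+\ell})z^{\ell+1}.
\]
Moreover, $P_1=\sum_{r\geq 1}L_rz^r$, so $f(12\cdots r)=L_r$.
\end{corollary}

\begin{proof}
Equation \eqref{Eq:Append} says that $P_\pi=zf(\pi)+zP_{\pi^+}$. Iterating gives
the first claim, since the remainder $z^NP_{\pi^{+N}}$ is divisible by $q^N$.
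Removing the root of a tree shows that $Y=\sum_{r\geq 1}L_rz^r$ satisfies
$Y=z(xy+(1+x)Y+Y^2)$. This equation has only one power series solution, and
$P_1=xyq$ is a solution by \eqref{Eq:z}.
\end{proof}

\section{Legal Spaces and $2$-Stack-Sortable Permutations}\label{Sec:Legal}

\begin{definition}[\cite{Defant}]
Let $\pi\in S_n$ and $0\leq a\leq n$. The interval $(a,a+1)$ is a \emph{legal
space} of $\pi$ unless $\pi$ has a subsequence $v\,v'\,u$ with $u\leq a<v<v'$. The
number of legal spaces is denoted $\leg(\pi)$. For other permutations, we define
$\leg$ by normalizing first.
\end{definition}

We will read this statistic from $s(\pi)$. Say $\mu$ \emph{lies below} $\nu$ if
every entry of $\mu$ is smaller than every entry of $\nu$. A \emph{cut} of a
permutation $\tau$ is a factorization $\tau=\mu\nu$ in which $\mu$ lies below
$\nu$; either factor may be empty. Let $\cut(\tau)$ be the number of cuts. Two
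facts are immediate from the definitions.
\begin{itemize}
\item[(A)] If $\mu$ lies below $\nu$, then
$\cut(\mu\nu)=\cut(\mu)+\cut(\nu)-1$, and $\mu\nu$ avoids $231$ if and only if
$\mu$ and $\nu$ both do.
\item[(B)] If $r$ is the largest entry of $r\mu$, then $\cut(r\mu)=2$, and $r\mu$
avoids $231$ if and only if $\mu$ does.
\end{itemize}

\begin{lemma}\label{Lem:Cuts}
A permutation $\pi$ is $2$-stack-sortable if and only if $s(\pi)$ avoids $231$.
Furthermore, $\leg(\pi)=\cut(s(\pi))$.
\end{lemma}

\begin{proof}
We use the classical description of the inversions of $s(\pi)$
\cite{West,Bona}: for entries $u<v$, the entry $v$ precedes $u$ in $s(\pi)$ if
and only if $\pi$ has a subsequence $v\,v'\,u$ with $v'>v$. To verify it, write
$\pi=\lambda m\rho$ as in \eqref{Eq:s}. If $u$ and $v$ are both in $\lambda$ or
both in $\rho$, use induction on the length. If $v$ is in $\lambda$ and $u$ is in
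$\rho$, both conditions hold. In the remaining cases, both fail.

It follows that $s(\tau)$ is increasing exactly when $\tau$ avoids $231$, and
taking $\tau=s(\pi)$ gives the first claim. It also follows, for $\pi\in S_n$,
that $(a,a+1)$ is legal exactly when no entry greater than $a$ precedes an entry
at most $a$ in $s(\pi)$. This says that $s(\pi)$ has a cut after its first $a$
entries.
\end{proof}

In particular, $2\leq\leg(\pi)\leq n+1$ when $\pi$ has length $n\geq 1$. The next
lemma is Fang's decomposition \cite[Section 3]{Fang}. His statistic, the number
of left-to-right maxima of $s(\pi)$, equals $\leg(\pi)-1$ when $\pi$ is
$2$-stack-sortable.

\begin{lemma}\label{Lem:Glue}
Let $n\geq 1$.
\begin{enumerate}
\item[(i)] If $\pi\in S_n$, then $\pi\,(n+1)$ and $(n+1)\,\pi$ each have
$\leg(\pi)+1$ legal spaces, and each is $2$-stack-sortable if and only if $\pi$
is.
\item[(ii)] Let $1\leq i\leq n-1$, $\alpha_0\in S_{n-i}$, and $\beta_0\in S_i$,
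and put $b=\leg(\alpha_0)$ and $a=\leg(\beta_0)$. Consider the permutations
$\pi=\alpha\,(n+1)\,\beta$ in $S_{n+1}$ such that $\alpha$ and $\beta$ have
normalizations $\alpha_0$ and $\beta_0$. If $\alpha_0$ and $\beta_0$ are both
$2$-stack-sortable, then exactly $a$ of these $\pi$ are $2$-stack-sortable, and
their numbers of legal spaces are $b+1,\ldots,b+a$. Otherwise, none of them is
$2$-stack-sortable.
\end{enumerate}
\end{lemma}

\begin{proof}
Both permutations in (i) have image $s(\pi)\,(n+1)$, so (i) follows from (A) and
Lemma~\ref{Lem:Cuts}.

In (ii), choosing $\pi$ means choosing how the values of $\alpha$ interleave with
those of $\beta$. Write $s(\alpha)=\lambda r$, where $r$ is the largest entry of
$\alpha$, so that $s(\pi)=\lambda\,r\,s(\beta)\,(n+1)$. Suppose this word avoids
$231$. Then so do $s(\alpha)$ and $s(\beta)$, which proves the last sentence of
(ii). Since $r$ is not the middle entry of a $231$ pattern, $\lambda$ lies below
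$s(\beta)$. Since $r$ is not the first entry of such a pattern, the entries of
$s(\beta)$ smaller than $r$ precede those larger than $r$. Hence, there is a cut
$s(\beta)=\mu\nu$ such that
\begin{equation}\label{Eq:Order}
\text{each of }\lambda,\ \mu,\ r,\ \nu\text{ lies below all of the later ones.}
\end{equation}

Conversely, suppose $\alpha_0$ and $\beta_0$ are $2$-stack-sortable. Each of the
$a$ cuts of $s(\beta_0)$ determines one interleaving satisfying
\eqref{Eq:Order}, and different cuts determine different interleavings. For such
an interleaving, each of the four factors of
\[
s(\pi)=\lambda\cdot r\mu\cdot\nu\cdot(n+1)
\]
lies below the later ones. By (A) and (B), the word $s(\pi)$ avoids $231$, and
\[
\leg(\pi)=\cut(\lambda)+1+\cut(\nu)=b+\cut(\nu).
\]
If the chosen cut is the $h^\text{th}$ from the right, then $\cut(\nu)=h$. Thus,
$\cut(\nu)$ takes each of the values $1,\ldots,a$ once.
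\end{proof}

\begin{example}
Let $\alpha_0=12$ and $\beta_0=231$, so $b=3$ and $s(\beta_0)=213$. The cuts
$213|$, $21|3$, and $|213$ produce $156342$, $146352$, and $126453$, which have
$4$, $5$, and $6$ legal spaces, respectively.
\end{example}

\section{$3$-Stack-Sortable Permutations}\label{Sec:3-Stack}

The \emph{tail length} $\tl(\tau)$ of $\tau\in S_N$ is the largest
$\ell\in\{0,\ldots,N\}$ such that $\tau$ ends in $(N-\ell+1)\cdots N$. For
$n\geq 1$ and $\ell,g\geq 0$, let $E_{\geq\ell}^{(g)}(n)$ be the sum of
$\wt(\sigma)$ over all $\sigma\in\mathcal W_3(n+\ell)$ with
$\tl(s(\sigma))\geq\ell$ and $\leg(s(\sigma))=\ell+g$. Let
$B_{\geq\ell}^{(g)}(n)$ be the number of these permutations $\sigma$. We can now
prove the main theorem.

\begin{theorem}[{\cite[Theorem 5.3]{Defant}}]\label{Thm:Main}
For $n\geq 1$, we have
\[
\sum_{\sigma\in\mathcal W_3(n)}x^{\des(\sigma)+1}y^{\peak(\sigma)+1}
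=\sum_{g=1}^{n+1}E_{\geq 0}^{(g)}(n).
\]
The initial values are $E_{\geq\ell}^{(0)}(n)=0$,
$E_{\geq\ell}^{(2)}(1)=L_{\ell+1}$, and $E_{\geq\ell}^{(g)}(1)=0$ for $g\neq 2$.
For $n,g\geq 1$ and $\ell\geq 0$,
\begin{align*}
E_{\geq\ell}^{(g)}(n+1)={}&E_{\geq\ell+1}^{(g-1)}(n)
+\sum_{j=1}^\ell E_{\geq j-1}^{(g-1)}(n)L_{\ell-j+1}\\
&+\sum_{j=1}^\ell\sum_{a=2}^{n}\sum_{b=\max\{2,g-a\}}^{g-1}\sum_{i=a-1}^{n-b+1}
E_{\geq j-1}^{(a)}(i)E_{\geq\ell-j+1}^{(b)}(n-i).
\end{align*}
\end{theorem}

\begin{proof}
Let $\mathcal T_n^{(g)}=\{\pi\in\mathcal W_2(n):\leg(\pi)=g\}$; this set is empty
unless $2\leq g\leq n+1$. The elements of $S_{n+\ell}$ with tail length at least
$\ell$ are the permutations $\pi^{+\ell}$ with $\pi\in S_n$. By
Lemma~\ref{Lem:Glue}(i), $\pi^{+\ell}\in\mathcal T_{n+\ell}^{(\ell+g)}$ if and
only if $\pi\in\mathcal T_n^{(g)}$. Since $\sigma$ is $3$-stack-sortable exactly
when $s(\sigma)$ is $2$-stack-sortable, we get
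\[
E_{\geq\ell}^{(g)}(n)=\sum_{\pi\in\mathcal T_n^{(g)}}f(\pi^{+\ell}).
\]
Together with $\leg(1)=2$ and $f(12\cdots r)=L_r$, this proves the first formula
and the initial values. By Corollary~\ref{Cor:Tail}, it also gives
\[
\Phi_n^{(g)}:=\sum_{\pi\in\mathcal T_n^{(g)}}P_\pi
=\sum_{j\geq 1}E_{\geq j-1}^{(g)}(n)z^j
\quad\text{and}\quad
\Psi_n^{(g)}:=\sum_{\pi\in\mathcal T_n^{(g)}}P_{\pi^+}
=\sum_{j\geq 1}E_{\geq j}^{(g)}(n)z^j.
\]

Write each $\pi\in\mathcal T_{n+1}^{(g)}$ as $\alpha\,(n+1)\,\beta$, and let $i$
be the length of $\beta$. We have $P_\pi=P_{\alpha^+}P_\beta$ by
\eqref{Eq:Product}. Summing over $\pi$, with Lemma~\ref{Lem:Glue} applied to the
cases $i=0$, $i=n$, and $1\leq i\leq n-1$ in turn, we obtain
\[
\Phi_{n+1}^{(g)}=\Psi_n^{(g-1)}+\Phi_n^{(g-1)}P_1
+\sum_{i=1}^{n-1}\ \sum_{\substack{a,b\\ b<g\leq a+b}}\Phi_i^{(a)}\Psi_{n-i}^{(b)}.
\]
In the last sum, we may impose $2\leq a\leq i+1$ and $2\leq b\leq n-i+1$ because
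all other terms vanish. The remaining triples $(a,b,i)$ are exactly those in the
statement of the theorem. Now substitute $P_1=\sum_{r\geq 1}L_rz^r$ and compare
the coefficients of $z^{\ell+1}$.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.2]{Defant}}]
For $n\geq 1$, we have $W_3(n)=\sum_{g=1}^{n+1}B_{\geq 0}^{(g)}(n)$. The numbers
$B_{\geq\ell}^{(g)}(n)$ satisfy the initial conditions and the recurrence of
Theorem~\ref{Thm:Main} with $B$ in place of $E$ and $C_r$ in place of $L_r$.
\end{corollary}

\begin{proof}
This is the case $x=y=1$ of Theorem~\ref{Thm:Main}.
\end{proof}

\begin{remark}
For nonempty $\beta$, expanding \eqref{Eq:Product} in powers of $z$ gives
\[
f\big((\alpha m\beta)^{+\ell}\big)
=\sum_{j=1}^{\ell}f\big(\alpha^{+(\ell-j+1)}\big)f\big(\beta^{+(j-1)}\big).
\]
This is the instance of the refined decomposition lemma on which the original
proof depends, with $j$ indexing the hooks. The sum over hooks is thus the
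convolution that appears when the product \eqref{Eq:Product} is written in the
variable $z$ instead of $q$.
\end{remark}

\section{A Functional Equation}\label{Sec:Equation}

Tail lengths and the variable $z$ were needed only to state the recurrence in its
original form. If we stay with $q$, we can count $3$-stack-sortable permutations
without them. Write $[q]$ for extraction of the coefficient of $q$, and let
\[
H=\sum_{n\geq 1}\sum_{\pi\in\mathcal W_2(n)}P_\pi u^{\leg(\pi)}w^n
\quad\text{and}\quad
H^+=(xyq+1+x+q^{-1})H-[q]H.
\]

\begin{theorem}\label{Thm:Equation}
The coefficient of $qw^n$ in $H|_{u=1}$ is
$\sum_{\sigma\in\mathcal W_3(n)}\wt(\sigma)$, and
\begin{equation}\label{Eq:H}
H=wu\left(xyq\,(u+H)+H^+\left(1+\frac{H-H|_{u=1}}{u-1}\right)\right).
\end{equation}
\end{theorem}

\begin{proof}
The first claim holds because $[q]P_\pi=f(\pi)$. By \eqref{Eq:Append}, $H^+$ is
the series obtained from $H$ by replacing each $P_\pi$ with $P_{\pi^+}$. Write
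$\pi=\alpha m\beta$, where $m$ is the largest entry, and apply
\eqref{Eq:Product} and Lemma~\ref{Lem:Glue}. The permutation $\pi=1$ contributes
$wu^2xyq$. The permutations with only $\alpha$ empty contribute $wuxyqH$, and
those with only $\beta$ empty contribute $wuH^+$. The rest contribute the
remaining term because $u^{b+1}+\cdots+u^{b+a}=u\cdot u^b\cdot\frac{u^a-1}{u-1}$.
\end{proof}

Equation \eqref{Eq:H} expresses the coefficient $H_n$ of $w^n$ in terms of
$H_1,\ldots,H_{n-1}$. Since $H_n$ has degree at most $n+1$ in each of its four
variables, this is again a polynomial-time algorithm.

\begin{example}
Let $x=y=1$. Then
\[
H_1=u^2q,\qquad H_2=u^3(2q+2q^2),\qquad H_3=u^3(2q^2+q^3)+u^4(6q+10q^2+5q^3).
\]
At $u=1$, we find next that $H_4=24q+66q^2+66q^3+22q^4$ and
$H_5=114q+378q^2+\cdots$. The coefficient of $q$ in $H_6$ is then
$2\cdot 114+378=606$. This recovers the values $1,2,6,24,114,606$ of $W_3(n)$ for
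$n\leq 6$.
\end{example}

\begin{remark}
Let $x=y=1$ and $Q=(1+q)^2H/q$. Then $H^+=Q-Q|_{q=0}$, and \eqref{Eq:H} becomes
\[
Q=wu^2(1+q)^2+wuq\,Q
+wu\,(Q-Q|_{q=0})\left(\frac{(1+q)^2}{q}+\frac{Q-Q|_{u=1}}{u-1}\right).
\]
This is the main equation of \cite[Section 2]{DEG}, whose variables $t$, $x$, and
$a$ are our $w$, $u-1$, and $q$. So, up to the factor $(1+q)^2/q$, the variable
$a$ introduced there by substitution counts the parts of a split preimage.
\end{remark}

\section{An Open Problem}\label{Sec:Open}

No polynomial-time algorithm for $W_t(n)$ appears to be known for any fixed
$t\geq 4$; see \cite{Zhang} for recent progress on permutations that end in their
smallest entry. Lemma~\ref{Lem:Split} holds for all permutations, so only
Section~\ref{Sec:Legal} is specific to $t=3$.

\begin{problem}
Is there an analogue of Lemma~\ref{Lem:Glue} for $3$-stack-sortable permutations
that, combined with Lemma~\ref{Lem:Split}, computes $W_4(n)$ in polynomial time?
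\end{problem}

\end{document}
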